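\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,lined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Col}{\mathit{Col}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\init}{\mathit{init}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\pred}{\mathit{pred}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\PE}{\mathit{PE}}
\newcommand{\pe}{\mathit{pe}}
\newcommand{\cutoff}{\mathit{cutoff}}
\newcommand{\M}{\mathcal{M}}
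\newcommand{\R}{\mathcal{R}}
\newcommand{\ms}[1]{\{\!|\,#1\,|\!\}}

\title{Complete Finite Prefixes of Symbolic Unfoldings,\\ One Event at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symbolic unfolding of a high-level Petri net describes the concurrent runs
of the net without enumerating colors. W\"urdemann, Chatain, Haar, and Panneke
showed that a generalization of the algorithm of Esparza, R\"omer, and Vogler
computes a complete finite prefix of this unfolding for safe nets with finitely
many reachable markings. With a second cut-off criterion, it does so for all
safe nets whose reachable markings are reached within a bounded number of steps.
We give a simpler, self-contained proof of both results. It rests on one
observation: if all markings of a configuration are represented by smaller
configurations, then this remains true after adding an event. Futures of
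configurations, and the construction of monomorphisms into them, are no longer
needed. The proof uses adequacy of the order only for single events, and it also
applies to nets that are not safe.
\end{abstract}

\noindent\textbf{Keywords:} High-level Petri Nets, Symbolic Unfoldings, Complete
Prefixes, Adequate Orders

\section*{Introduction}

In a \emph{high-level Petri net}~\cite{Jensen96}, tokens carry colors, and guards
say which colors a transition may consume and produce. A single high-level
transition can thus stand for many, even infinitely many, transitions of a
Place/Transition (P/T) net.

The \emph{unfolding} of a P/T net, due to Nielsen, Plotkin, and
Winskel~\cite{NPW81} and developed by Engelfriet~\cite{Engelfriet91}, collects
all concurrent runs in one acyclic net. In~\cite{McMillan95}, McMillan truncates
it at \emph{cut-off events} to obtain a finite prefix that still represents every
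reachable marking. In~\cite{ERV02}, Esparza, R\"omer, and Vogler select the
cut-off events by an \emph{adequate order} on configurations; the result is known
as the ERV-algorithm. Heljanko~\cite{Heljanko99} allows a cut-off to be justified
by an arbitrary configuration, and Khomenko, Koutny, and Vogler~\cite{KKV03}
describe the prefix independently of the algorithm. Other forms of the axioms for
adequate orders are studied in~\cite{CK07,EH08}.

For high-level nets, Chatain and Jard~\cite{CJ04} construct the \emph{symbolic
unfolding}, whose events carry formulas in place of colors. In~\cite{WCHP24},
W\"urdemann, Chatain, Haar, and Panneke extend the ERV-algorithm to this setting.
Their main result concerns safe nets with decidable guards and has two parts.
First, if there are finitely many reachable markings, the algorithm returns a
complete finite prefix for every adequate order; for a total order, the number of
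reachable markings bounds the number of non cut-off events. Second, if the net is
\emph{symbolically compact}, i.e., some number of steps suffices to reach every
reachable marking, then a variant with \emph{cut-off* events} returns a complete
finite prefix for every adequate order that refines the comparison by size.

In this paper, we prove both parts anew, as Theorems~\ref{thm:finite}
and~\ref{thm:compact}, for the same algorithm and the same cut-off criteria. We
call a configuration \emph{redundant} if each of its markings is represented by
some smaller configuration. Redundancy survives the addition of one event, and
hence of any number of events. So a configuration that contains a cut-off event
is redundant, whereas a minimal configuration representing a given marking is
not. This is the entire reason for completeness.

Several ingredients come from earlier work. Arguing with a minimal configuration
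and bounding the depth of events go back to~\cite{McMillan95,ERV02}. Single-event
extensions are used in~\cite{ERV02} and~\cite[App.~A.1]{WCHP24} to verify that a
particular order is adequate. Our account of the main loop follows the idea
of~\cite{KKV03}. Comparing against a \emph{union} of marking sets, and deciding
this comparison by a formula, are due to~\cite{WCHP24}. The observation on
redundancy is a form of the familiar principle that initial parts of optimal
paths are optimal. Our contribution is to show that it can replace the transport
of whole suffixes on which the proofs in~\cite{ERV02,KKV03,WCHP24} rely.

\subsection*{Distinctions from the Original Proof}

We take definitions from~\cite{WCHP24}, but use none of its results.
\begin{itemize}
\item The original proof exchanges the cone of a cut-off event for a smaller cone
and carries the rest of a configuration, with its colors, across. Symbolic
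configurations that share a marking need not have isomorphic futures. The
exchange therefore takes an inductive construction of monomorphisms that depend
on the suffix, a proposition that inverts them, and a transport of
instantiations~\cite[Sec.~2]{WCHP24}. All of this is replaced by
Prop.~\ref{prop:key}, whose proof fires one transition.
\item One argument gives completeness for both cut-off criteria
(Prop.~\ref{prop:complete}).
\item The cut-off test is one formula that restates the definition
(Prop.~\ref{prop:decide}). The separate theory of constraints
in~\cite[Sec.~5]{WCHP24} is not needed.
\item Safety occurs only in Lemma~\ref{lem:compare}, which checks that the
assumptions of~\cite{WCHP24} imply ours.
\end{itemize}

\section{High-level nets \& their symbolic unfoldings}\label{sec:nets}

Sections~\ref{sec:hl} and~\ref{sec:unf} fix the setting of~\cite{CJ04,WCHP24}.
Sec.~\ref{sec:step} proves the one property of the unfolding that we need.
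Multi-sets are written $\ms{\dots}$; they are added, subtracted, and compared
pointwise.

\subsection{High-level nets}\label{sec:hl}

We fix a set $\Col$ of \emph{colors}. Formulas are taken from a first-order
language with equality, interpreted over $\Col$, in which the truth of sentences
is decidable.

A \emph{(high-level) net} $N$ has finite sets $P$ of \emph{places} and $T$ of
\emph{transitions}. A transition $t$ has finite multi-sets $\pre(t)$ and
$\post(t)$ of pairs $(p,v)$, where $p$ is a place and $v$ a variable. The
variables in these pairs form the set $\Var(t)$, and the \emph{guard} $\iota(t)$
is a formula with free variables in $\Var(t)$. A \emph{marking} is a finite
multi-set over $P\times\Col$. The set $\M_0$ of \emph{initial markings} is given
by places $p_1,\dots,p_m$ and a satisfiable formula $\init(y_1,\dots,y_m)$, for
instance a disjunction that lists them:
\[
  \M_0=\bigl\{\ms{(p_1,c_1),\dots,(p_m,c_m)} \bigm| \init(c_1,\dots,c_m)
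  \text{ holds}\bigr\}.
\]

A \emph{mode} of $t$ is an assignment $\sigma\colon\Var(t)\to\Col$ satisfying
$\iota(t)$. Replacing each $v$ by $\sigma(v)$ in $\pre(t)$ and $\post(t)$ gives
the multi-sets $\pre(t,\sigma)$ and $\post(t,\sigma)$. If
$\pre(t,\sigma)\le M$, then $t$ can \emph{fire} from $M$ in mode $\sigma$, written
$M[t,\sigma\rangle$. We write $M[t,\sigma\rangle M'$ if moreover
$M'=M-\pre(t,\sigma)+\post(t,\sigma)$. The markings reachable from $\M_0$ form
the set $\R(N)$. The net is \emph{safe} if no reachable marking has two tokens on
one place. As usual for unfoldings, $\pre(t)$ is assumed to be
nonempty,\footnote{This is tacit in~\cite{WCHP24}. In the nets considered there
the number of tokens is bounded, so a transition with empty preset that can fire
has no arcs at all. For the event $e$ of such a transition, the map $\varphi$ in
the definition of adequate orders (recalled in Sec.~\ref{sec:orders}) would not
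exist for $C_1=\emptyset$ and $C_2=D=\{e\}$.} while $\post(t)$ may be empty.

\subsection{Symbolic unfoldings and configurations}\label{sec:unf}

The symbolic unfolding is an acyclic net whose places and transitions are called
\emph{conditions} and \emph{events}. Every node $z$ has a \emph{label} $\pi(z)$
in $N$, and every condition $b$ has a variable $x_b$ that stands for its color.
The \emph{initial conditions} are $b_1,\dots,b_m$, with $\pi(b_i)=p_i$ and
$x_{b_i}=y_i$.

An event has the form $e=(t,X)$. Here $t=\pi(e)$, and $X$ is a set of pairs
$(b,v)$ with pairwise distinct conditions $b$, the \emph{inputs} of $e$, such
that $\ms{(\pi(b),v)\mid(b,v)\in X}=\pre(t)$. The event has its own copy $v_e$ of
each $v\in\Var(t)$. For each element $(p,v)$ of $\post(t)$, counted with
multiplicity, it has a fresh \emph{output} condition $b$ with $\pi(b)=p$ and
$x_b=v_e$. For such an event $e$ and a finite set $S$ of events we put
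\[
  \loc(e)=\iota(t)[v\gets v_e]_{v\in\Var(t)}\land\bigwedge_{(b,v)\in X}v_e=x_b,
  \qquad\quad
  \pred(S)=\init\land\bigwedge_{e\in S}\loc(e).
\]
The \emph{causal order} $<$ is generated by placing each event after its inputs
and before its outputs. The \emph{cone} $[e]$ is the set of events $f\le e$. Two
nodes $z,z'$ are \emph{in conflict} if there are distinct events $f\le z$ and
$f'\le z'$ with a common input.

\begin{definition}[Symbolic unfolding~\cite{CJ04}]\label{def:unf}
The \emph{symbolic unfolding} of $N$ is generated from the initial conditions by
the following rule. A pair $e=(t,X)$ as above is an event whenever its inputs
have been generated, are pairwise neither causally related nor in conflict, and
$\pred([e])$ is satisfiable.
\end{definition}

We identify a \emph{prefix} $\beta$ of the unfolding with its set of events,
which is \emph{causally closed}: $e\in\beta$ implies $[e]\subseteq\beta$. The
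\emph{possible extensions} $\PE(\beta)$ are the events $e\notin\beta$ with
$[e]\setminus\{e\}\subseteq\beta$.

\begin{definition}[Configuration, instantiation]
A \emph{configuration} is a finite, causally closed set $C$ of events, no two of
which share an input, such that $\pred(C)$ is satisfiable. An
\emph{instantiation} of $C$ is an assignment $\theta\colon V_C\to\Col$ satisfying
$\pred(C)$, where $V_C$ consists of $y_1,\dots,y_m$ and all $v_e$ with $e\in C$.
\end{definition}

The set $\cut(C)$ consists of the initial conditions and the outputs of events
in $C$, minus the inputs of events in $C$. The markings \emph{represented} by $C$
are given by
\[
  \mk(C,\theta)=\ms{(\pi(b),\theta(x_b))\mid b\in\cut(C)},
  \qquad
  \M(C)=\{\mk(C,\theta)\mid\theta\text{ instantiates }C\}.
\]
For an event $e=(t,X)$ and a mode $\sigma$ of $t$, we write
$(C,\theta)[e,\sigma\rangle$ if $b\in\cut(C)$ and $\theta(x_b)=\sigma(v)$ for all
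$(b,v)\in X$.

An event $e$ \emph{extends} $C$ if $e\notin C$ and $C\cup\{e\}$ is a
configuration, which we then denote by $C\oplus e$. Cones are configurations, and
so are causally closed subsets of configurations. Hence, if $C\subseteq C'$ are
configurations, we get from $C$ to $C'$ by a sequence of extensions, adding the
missing events in an order compatible with $<$.

\subsection{Single steps in the unfolding}\label{sec:step}

Extending a configuration by one event corresponds to firing one transition:

\begin{proposition}\label{prop:step}
Let $C$ be a configuration.
\begin{enumerate}[label=\textup{(\alph*)},topsep=4pt]
\item If $e$ extends $C$, then its inputs lie in $\cut(C)$, and for every
$M'\in\M(C\oplus e)$ there are $M\in\M(C)$ and $\sigma$ with
$M[\pi(e),\sigma\rangle M'$.
\item If $\theta$ instantiates $C$ and $\mk(C,\theta)[t,\sigma\rangle M'$, then
$C$ is extended by an event $e$ with label $t$ such that
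$(C,\theta)[e,\sigma\rangle$ and $\mk(C\oplus e,\theta')=M'$ for an instantiation
$\theta'$ that agrees with $\theta$ on $V_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $e=(t,X)$. Each input of $e$ is initial or produced in $C$, by causal
closure, and no event of $C$ shares it. So the inputs lie in $\cut(C)$, and
$\cut(C\oplus e)$ arises by replacing them with the outputs of $e$. Let $\theta'$
instantiate $C\oplus e$, let $\theta$ be its restriction to $V_C$, and put
$\sigma(v)=\theta'(v_e)$. Since $\theta'$ satisfies $\pred(C)\land\loc(e)$, the
assignment $\theta$ instantiates $C$, $\sigma$ is a mode of $t$, and the inputs
of $e$ carry the tokens $\pre(t,\sigma)$. The outputs carry $\post(t,\sigma)$.
Thus
\begin{equation}\label{eq:step}
  \mk(C,\theta)\;[t,\sigma\rangle\;\mk(C\oplus e,\theta').
\end{equation}

(b) As $\pre(t,\sigma)\le\mk(C,\theta)$, we can match the elements $(p,v)$ of
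$\pre(t)$ with distinct conditions $b\in\cut(C)$ such that $\pi(b)=p$ and
$\theta(x_b)=\sigma(v)$. Let $X$ be the set of resulting pairs $(b,v)$, and let
$e=(t,X)$. All events preceding the chosen conditions lie in $C$, and no event of
$C$ consumes one of them. Hence these conditions are pairwise neither in conflict
nor causally related, $e\notin C$ because $X\ne\emptyset$, and $C\cup\{e\}$ is
causally closed and free of shared inputs. Extend $\theta$ to $\theta'$ by
$\theta'(v_e)=\sigma(v)$. Then $\theta'$ satisfies $\pred(C)\land\loc(e)$, and in
particular $\pred([e])$. So $e$ is an event by Def.~\ref{def:unf}, it extends
$C$, and \eqref{eq:step} gives $\mk(C\oplus e,\theta')=M'$.
\end{proof}

Since $\M(\emptyset)=\M_0$, induction on $k$ yields:

\begin{corollary}\label{cor:reach}
A marking is reachable by exactly $k$ firings if and only if it is represented by
a configuration with $k$ events.
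\end{corollary}

\section{Finite \& complete prefixes via redundancy}\label{sec:prefix}

The goal is a finite prefix with the following property.

\begin{definition}[Complete prefix~\cite{WCHP24}]
A prefix $\beta$ is \emph{complete} if for every $M\in\R(N)$ there are a
configuration $C\subseteq\beta$ and an instantiation $\theta$ of $C$ such that
\begin{enumerate}[label=\roman*),topsep=4pt]
\item $\mk(C,\theta)=M$, and
\item whenever $M[t,\sigma\rangle$, some $e\in\beta$ with label $t$ satisfies
$(C,\theta)[e,\sigma\rangle$.
\end{enumerate}
\end{definition}

\subsection{Orders, redundant configurations, and cut-off events}\label{sec:orders}

We ask the order on configurations to be preserved by single events only.

\begin{definition}[Step-adequate order]\label{def:order}
A strict partial order $\prec$ on configurations is \emph{step-adequate} if
\begin{enumerate}[label=\roman*),topsep=4pt]
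\item it is well-founded,
\item $C_1\subsetneq C_2$ implies $C_1\prec C_2$, and
\item $C_1\prec C_2$ implies $C_1\oplus e_1\prec C_2\oplus e_2$ whenever $e_1$
extends $C_1$, $e_2$ extends $C_2$, both have the same label $t$, and $t$ can
fire from a marking in $\M(C_1)\cap\M(C_2)$.
\end{enumerate}
\end{definition}

McMillan's \emph{size order}, given by $|C_1|<|C_2|$, is step-adequate for every
net. So is the refinement that breaks ties by lexicographically comparing the
numbers of events per label (cf.~\cite{ERV02}), since $e_1$ and $e_2$ increase
the same entry.

An \emph{adequate} order for a safe net, as defined in~\cite[Sec.~2.1]{WCHP24},
satisfies i), ii), and the following condition. Let $C_1\prec C_2$, and let
$C_1\cup D$ be a configuration with $D\cap C_1=\emptyset$ that has an
instantiation $\theta$ with $\mk(C_1,\theta|_{V_{C_1}})\in\M(C_2)$. Then
$C_1\cup D\prec C_2\cup\varphi(D)$, where $\varphi$ is the embedding of $D$ and
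its surrounding conditions that preserves labels and arcs and maps $\cut(C_1)$
onto $\cut(C_2)$. Our condition iii) is just the case $|D|=1$:

\begin{lemma}\label{lem:compare}
For a safe net, every adequate order is step-adequate.
\end{lemma}

\begin{proof}
Take $C_1\prec C_2$, $e_1$, $e_2$, and $t$ as in iii), and let $t$ be able to fire
from $M\in\M(C_1)\cap\M(C_2)$. By Cor.~\ref{cor:reach} and safety, the conditions
in $\cut(C_i)$ have distinct labels. So $e_i$ is the only event with label $t$
and all inputs in $\cut(C_i)$. In particular, $e_1$ is the event that
Prop.~\ref{prop:step}(b) provides for $C_1$ and $M$. The condition above
therefore applies to $D=\{e_1\}$, and $\varphi(e_1)$ can only be $e_2$.
\end{proof}

From now on, $\prec$ is a step-adequate order and $\preceq$ is its reflexive
closure. Since the algorithm has to evaluate $\prec$, we take it to be decidable.

\begin{definition}[Redundant configuration]
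A configuration $C$ is \emph{redundant} if
$\M(C)\subseteq\bigcup_{D\prec C}\M(D)$, where $D$ ranges over the configurations
of the whole unfolding.
\end{definition}

\begin{example}\label{ex:run}
Let $\Col=\mathbb{Z}$, and let $N$ have one place, which initially holds the
color $0$. Two transitions $u$ and $d$ replace the color $x$ on this place by a
color $y$, under the guards $y>x$ and $y<x$, respectively. Configurations
correspond to words over $\{u,d\}$, and markings to integers. We have
$\M(\emptyset)=\{0\}$, $\M(u)=\mathbb{Z}_{>0}$, $\M(d)=\mathbb{Z}_{<0}$, and
$\M(ud)=\mathbb{Z}$. For the size order, $ud$ is redundant, although no single
smaller configuration represents all its markings.
\end{example}

The next proposition is the core of the paper.

\begin{proposition}\label{prop:key}
Every configuration that contains a redundant configuration is redundant.
\end{proposition}

\begin{proof}
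It suffices to show that $C\oplus e$ is redundant if $C$ is. Let $t=\pi(e)$ and
$M'\in\M(C\oplus e)$. By Prop.~\ref{prop:step}(a), $M[t,\sigma\rangle M'$ for some
$M\in\M(C)$ and some $\sigma$. As $C$ is redundant, $M\in\M(D)$ for some
$D\prec C$. By Prop.~\ref{prop:step}(b), $M'\in\M(D\oplus f)$ for some $f$ with
label $t$, and $D\oplus f\prec C\oplus e$ by Def.~\ref{def:order}~iii).
\end{proof}

\begin{corollary}\label{cor:witness}
If $M\in\M(C)$, then $M\in\M(D)$ for a configuration $D\preceq C$ in which no
event has a redundant cone.
\end{corollary}

\begin{proof}
Choose $D$ minimal with $D\preceq C$ and $M\in\M(D)$. No configuration below $D$
represents $M$, so $D$ is not redundant. By Prop.~\ref{prop:key}, neither is any
cone inside $D$.
\end{proof}

\begin{definition}[Cut-off and cut-off* events~\cite{WCHP24}]\label{def:cutoff}
An event $e$ of a prefix $\beta$ is a \emph{cut-off* event} of $\beta$ if every
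marking in $\M([e])$ is represented by a configuration $D\subseteq\beta$ with
$D\prec[e]$. It is a \emph{cut-off event} of $\beta$ if these configurations $D$
can all be chosen to be cones.
\end{definition}

In both cases the cone $[e]$ is redundant. Completeness will depend on nothing
else about the two criteria.

\subsection{Correctness of the generalized ERV-algorithm}\label{sec:alg}

Alg.~\ref{alg:erv} is the algorithm of~\cite{WCHP24}, with the creation of
conditions left implicit. It can be run with either criterion.

\begin{algorithm}[ht]
\caption{The generalized ERV-algorithm~\cite{ERV02,WCHP24}.}\label{alg:erv}
\KwData{A net $N$ and an order $\prec$.}
\KwResult{A prefix $\Fin$ of the symbolic unfolding of $N$.}
$\Fin\gets\emptyset$;\quad $\cutoff\gets\emptyset$;\quad $\pe\gets\PE(\Fin)$\;
\While{$\pe\neq\emptyset$}{
  pick $e\in\pe$ such that no $f\in\pe$ has $[f]\prec[e]$\;
  \eIf{$[e]\cap\cutoff=\emptyset$}{
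    $\Fin\gets\Fin\cup\{e\}$;\quad $\pe\gets\PE(\Fin)$\;
    \If{$e$ is a cut-off (resp.\ cut-off*) event of $\Fin$}{
      $\cutoff\gets\cutoff\cup\{e\}$\;
    }
  }{
    $\pe\gets\pe\setminus\{e\}$\;
  }
}
\end{algorithm}

\begin{theorem}\label{thm:finite}
Let $\R(N)$ be finite and let $\prec$ be step-adequate. Then Alg.~\ref{alg:erv},
with either criterion, terminates and returns a complete finite prefix. If
$\prec$ is total, then $|\Fin\setminus\cutoff|\le|\R(N)|$.
\end{theorem}

By Lemma~\ref{lem:compare}, this contains the first part of the result
of~\cite{WCHP24}. The theorem follows from Props.~\ref{prop:finite}
and~\ref{prop:complete} below, together with Sec.~\ref{sec:decide}, where we show
that each iteration of the loop is effective.

Fix an execution of the algorithm, finite or not. We call an event \emph{added}
if it enters $\Fin$ at some time, \emph{flagged} if it enters $\cutoff$ at some
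time, and \emph{free} if none of its strict causal predecessors is flagged.
Flagged events have redundant cones. Two lemmas describe the loop; neither
involves markings.

\begin{lemma}\label{lem:loop}
Every added event is free. When an event $e$ is picked, $\Fin$ contains every
free event $g$ with $[g]\prec[e]$. If the loop ends, $\Fin$ contains every free
event.
\end{lemma}

\begin{proof}
Between iterations, $\Fin$ is a prefix and $\pe\subseteq\PE(\Fin)$. An event can
be flagged only in the iteration that adds it. So a picked event passes the test
$[e]\cap\cutoff=\emptyset$ if and only if it is free. This gives the first claim,
and shows that $\pe$ always contains all free events of $\PE(\Fin)$.

Suppose that a free event $g$ is not yet in $\Fin$. A causally minimal
$f\in[g]\setminus\Fin$ is free and lies in $\PE(\Fin)$. Thus $f\in\pe$ and
$[f]\preceq[g]$. Hence the loop does not end at this point, and no event $e$ with
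$[g]\prec[e]$ can be picked.
\end{proof}

\begin{lemma}\label{lem:stop}
If, for some $k$, every causal chain of added, unflagged events has at most $k$
members, then the loop ends and $\Fin$ is finite.
\end{lemma}

\begin{proof}
Let the \emph{depth} of $e$ be the largest number of events in a causal chain
ending in $e$. The strict predecessors of an added event are added and unflagged,
so its depth is at most $k+1$. By induction there are finitely many events of
each depth, because an event is determined by a transition and a choice of
inputs, and these are initial conditions or outputs of events of smaller depth.
So only finitely many iterations add an event. Every other iteration shrinks the
finite set $\pe$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\R(N)$ is finite, then the loop ends and $\Fin$ is finite. If moreover
$\prec$ is total, at most $|\R(N)|$ added events are unflagged.
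\end{proposition}

\begin{proof}
Under either criterion, an added, unflagged event $e$ was not a cut-off event of
$\Fin$ when it was added. By Lemma~\ref{lem:loop}, $\Fin$ then already contained
every added event $g$ with $[g]\prec[e]$. So there is a marking
$M_e\in\M([e])\subseteq\R(N)$ that lies in $\M([g])$ for no such $g$. The map
$e\mapsto M_e$ is thus injective on every set of added, unflagged events whose
cones are pairwise comparable under $\prec$. Causal chains are such sets, so
Lemma~\ref{lem:stop} applies with $k=|\R(N)|$. If $\prec$ is total, all added,
unflagged events together form such a set.
\end{proof}

\begin{proposition}\label{prop:complete}
For every net and either criterion, if the loop ends, then $\Fin$ is complete.
\end{proposition}

\begin{proof}
Let $M\in\R(N)$. By Cors.~\ref{cor:reach} and~\ref{cor:witness},
$M=\mk(D,\theta)$ for a configuration $D$ without flagged events and an
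instantiation $\theta$. The events in $D$ and the events extending $D$ have all
their strict predecessors in $D$. They are therefore free, and lie in $\Fin$ by
Lemma~\ref{lem:loop}. Whenever $M[t,\sigma\rangle$, Prop.~\ref{prop:step}(b)
provides among them an event $e$ with label $t$ and $(D,\theta)[e,\sigma\rangle$.
\end{proof}

\section{Allowing infinitely many reachable markings}\label{sec:compact}

A net is \emph{symbolically compact} if there is a number $n$ such that every
reachable marking can be reached from $\M_0$ by at most $n$ firings.
In~\cite{WCHP24} the term also includes safety. The cut-off criterion does not
guarantee termination for these nets~\cite[Sec.~4.2]{WCHP24}, which is the reason
for cut-off* events. The latter criterion detects redundancy exactly, although it
inspects only the part of the unfolding built so far:

\begin{lemma}\label{lem:exact}
With the cut-off* criterion, an added event is flagged if and only if its cone is
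redundant.
\end{lemma}

\begin{proof}
We already know that flagged events have redundant cones. Let $e$ be added, let
$[e]$ be redundant, and let $M\in\M([e])$. By Cor.~\ref{cor:witness}, $M$ is
represented by some $D\prec[e]$ without flagged events. Every $g\in D$ is free and
satisfies $[g]\preceq D\prec[e]$. By Lemma~\ref{lem:loop}, $D\subseteq\Fin$ when
$e$ is picked. So $e$ is a cut-off* event of $\Fin$ when it is added.
\end{proof}

In particular, the algorithm behaves the same whether the configurations in the
cut-off* criterion range over $\Fin$ or over the whole unfolding. In view of
Lemma~\ref{lem:compare}, the next theorem contains the second part of the result
of~\cite{WCHP24}, stated there in Sec.~4.3.

\begin{theorem}\label{thm:compact}
Let $N$ be symbolically compact, and let $\prec$ be a step-adequate order such
that $|C_1|<|C_2|$ implies $C_1\prec C_2$. Then Alg.~\ref{alg:erv} with the
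cut-off* criterion terminates and returns a complete finite prefix.
\end{theorem}

\begin{proof}
Let $n$ firings suffice to reach every reachable marking. By
Cor.~\ref{cor:reach}, every marking of any configuration is also represented by a
configuration with at most $n$ events. Hence all configurations with more than
$n$ events are redundant. By Lemma~\ref{lem:exact}, every added, unflagged event
$e$ has $|[e]|\le n$, so Lemma~\ref{lem:stop} applies with $k=n$. The result is
complete by Prop.~\ref{prop:complete}, and each iteration is effective by
Sec.~\ref{sec:decide}.
\end{proof}

For the net of Example~\ref{ex:run} we can take $n=1$. With the size order, the
algorithm returns six events, and flags the four of depth two.

\section{Deciding the cut-off criteria}\label{sec:decide}

It remains to see that an iteration of Alg.~\ref{alg:erv} can be carried out in
finite time. At any moment $\Fin$ is finite. Its possible extensions and its
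configurations are therefore found by trying finitely many candidates, with one
satisfiability test each. Both cut-off criteria then ask for an inclusion of the
following kind.

\begin{proposition}\label{prop:decide}
For configurations $C,D_1,\dots,D_r$, it is decidable whether
$\M(C)\subseteq\bigcup_{i=1}^r\M(D_i)$.
\end{proposition}

\begin{proof}
Let $H_i$ be the finite set of label-preserving bijections from $\cut(C)$ to
$\cut(D_i)$. For a safe net it has at most one element. The multi-sets
$\mk(C,\theta)$ and $\mk(D_i,\theta')$ are equal exactly if some $h\in H_i$
satisfies $\theta(x_b)=\theta'(x_{h(b)})$ for all $b\in\cut(C)$. Writing primes
for a fresh copy of the variables, the inclusion is thus the sentence
\[
  \forall V_C\,\Bigl(\pred(C)\Rightarrow
  \bigvee_{i=1}^{r}\;\bigvee_{h\in H_i}\exists V_{D_i}'\,
  \bigl(\pred(D_i)'\land\bigwedge_{b\in\cut(C)}x_b=x_{h(b)}'\bigr)\Bigr),
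\]
whose truth is decidable by assumption.
\end{proof}

The formula uses the guards of all events of $C$. The constraint
in~\cite[Sec.~5]{WCHP24} uses only the events that precede a condition of
$\cut(C)$, and has to be amended in this way if some event has no outputs. For
instance, let $e_0$ put one arbitrary color on both $p$ and $q$, and let $e_1$
take it from $p$ under the guard $x=0$ and produce nothing. After $\{e_0,e_1\}$
the color on $q$ is $0$, which does not follow from the predicate of $e_0$ alone.

\section{Conclusions and outlook}

We proved the correctness of the generalized ERV-algorithm, both for nets with
finitely many reachable markings and for symbolically compact nets, from the fact
that redundancy is inherited by larger configurations. Once single steps are
understood (Prop.~\ref{prop:step}), the argument needs only the sets $\M(C)$ and
the order, and never compares two parts of the unfolding as nets.

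The size order is step-adequate for every net. Theorems~\ref{thm:finite}
and~\ref{thm:compact} therefore also give complete finite prefixes without the
assumption of safety, an extension that is named as future work
in~\cite{WCHP24}. The bound on the number of non cut-off events, however, needs a
total order. One is given for safe nets in~\cite[App.~A.1]{WCHP24},
following~\cite{ERV02}. We have not addressed how to obtain such a bound for nets
that are not safe.

\end{document}
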